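\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{label={(\roman*)}, wide=0pt, nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Inverse resonance problem for energy-dependent potentials]
{A short solution of the inverse resonance problem for energy-dependent
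potentials on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korotyaev, Mantile and Mokeev proved that, for each boundary condition, the
resonances parametrize the Schr\"odinger equations on the half-line with
compactly supported energy-dependent Miura potentials. We give a short
self-contained proof of their theorem, including the characterization of the
resonances. It uses no inverse scattering or inverse spectral theorem. The
equation is rewritten as a Krein system, whose coefficient is recovered from two
linear integral equations. One Fourier identity yields both existence and
uniqueness, directly for square integrable coefficients. The inverse scattering
theorem and the description of isoresonance sets follow as corollaries.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper is concerned with the equation
\begin{equation}\label{eq:main}
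-y''+qy+2kpy=k^2y,\qquad (x,k)\in\R_+\times\C,
\end{equation}
and with the recovery of its compactly supported coefficients $p,q$ from the
resonances. The problem was solved by Korotyaev, Mantile and Mokeev
\cite{KMM23}. Our purpose is to give a simpler proof of their result.

We write $L^2=L^2(\R,\C)$ and denote its norm by $\|\cdot\|$. Functions on an
interval are extended by zero, so that $L^2(0,x)\subset L^2$. The Fourier
transform is $\wh f(k)=\int_\R f(s)e^{2iks}ds$. A number $\gamma>0$ is fixed
throughout.

\subsection{The potential class $\cQ$: Main results}

Let $\cX$ be the set of all $f\in L^2(0,\gamma)$ with $\max\supp f=\gamma$, and let
$$
\cQ=\{(p,q)\mid q=u'+u^2,\ \text{$p$ and $u$ are real-valued},\ u+ip\in\cX\}.
$$
The distribution $q$ on $\R_+$ determines $u$. Indeed, the difference
$d=u_1-u_2$ of two representatives satisfies $d'=-(u_1+u_2)d$ and vanishes for
$x>\gamma$, so $d=0$. With the quasi-derivative $y^{[1]}=y'-uy$, equation
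\eqref{eq:main} means that $y,y^{[1]}$ are locally absolutely continuous and
\begin{equation}\label{eq:quasi}
-(y^{[1]})'-uy^{[1]}+2kpy=k^2y.
\end{equation}
The boundary condition is $y^{[1]}(0)\sin\alpha+ky(0)\cos\alpha=0$, where
$\alpha\in[0,\pi)$. Let $y_+$ be the solution equal to $e^{ikx}$ for
$x\ge\gamma$. The Jost function and the scattering matrix are
$$
\begin{aligned}
\psi_\alpha(k)&=y_+^{[1]}(0,k)\sin\alpha+ky_+(0,k)\cos\alpha, && k\in\C,\\
S_\alpha(k)&=\ol{\psi_\alpha(k)}/\psi_\alpha(k), && k\in\R.
\end{aligned}
$$
The function $\psi_\alpha$ always has a simple zero at the origin, which cancels
in $S_\alpha$. Its zeros in $\C_-$ are the \emph{resonances}, and
$\varrho^\alpha(p,q)$ denotes their sequence. Zeros are always repeated according
to multiplicity and ordered by modulus, and then by real part.

\begin{definition}
$\cJ$ is the class of functions $\psi=1+\wh h$, $h\in\cX$, which do not vanish in
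$\ol\C_+$. The class $\cR$ consists of the sequences of zeros of the functions
from $\cJ$.
\end{definition}

\begin{definition}
For $\beta\in[0,\pi)$, the class $\cS_\beta$ consists of the meromorphic functions
$S$ whose restriction to $\R$ is unimodular, has winding number zero, and equals
$e^{2i\beta}(1+\wh F)$ for some $F\in L^1(\R)\cap L^2$ with $\min\supp F=-\gamma$.
The union of these classes is denoted by $\cS$.
\end{definition}

The classes $\cS_\beta$ are disjoint, since $S(\pm\infty)=e^{2i\beta}$. The main
result is the following one, which is Theorem 1.7 of \cite{KMM23}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For every $\alpha\in[0,\pi)$, $\varrho^\alpha$ maps $\cQ$ bijectively onto
$\cR$.
\item Given $\zeta\in\cR$ and $\beta\in[0,\pi)$, exactly one triple
$(p,q,\alpha)\in\cQ\times[0,\pi)$ satisfies $\varrho^\alpha(p,q)=\zeta$ and
$S_\alpha(\cdot,p,q)\in\cS_\beta$.
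\end{enumerate}
\end{theorem}

\begin{remark}
The proof is constructive. Let $\psi=1+\wh h\in\cJ$ have the zeros $\zeta$, and
define $H\in L^2$ by $|\psi|^{-2}=1+\wh H$. For $x\in[0,\gamma]$ solve in turn
\begin{align}
g_x(s)+\int_0^xH(s-t)g_x(t)\,dt&=-H(s), && 0<s<x,\label{eq:rec1}\\
a(s)+\int_s^\gamma\ol{g_t(t-s)}\,a(t)\,dt&=h(s), && 0<s<\gamma,\label{eq:rec2}
\end{align}
and the scalar equation
\begin{equation}\label{eq:phase}
\theta'=-\Im(ae^{2i\theta}).
\end{equation}
Then $u+ip=-ae^{2i\theta}$. The two parts of the theorem differ only in the
endpoint at which $\theta$ is prescribed: $\theta(0)=\alpha$ in (i), and
$\theta(\gamma)=-\beta$ in (ii).
\end{remark}

Theorems 1.4, 1.10 and 1.11 of \cite{KMM23} are obtained afterwards, in a few lines
each.

\begin{corollary}\label{cor}
\begin{enumerate}
\item The map $(p,q,\alpha)\mapsto S_\alpha(\cdot,p,q)$ is a bijection of
$\cQ\times[0,\pi)$ onto $\cS$, and $S_\alpha(\cdot,p,q)\in\cS_\beta$ for
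$\beta=-\alpha-\int_0^\gamma p \bmod\pi$.
\item The map $q\mapsto\varrho^0(0,q)$ is a bijection of $\{q\mid(0,q)\in\cQ\}$
onto the set of sequences in $\cR$ that are symmetric about the imaginary axis.
\item Let $(p_o,q_o,\alpha_o)\in\cQ\times[0,\pi)$ and
$v_o=(-u_o+ip_o)\exp(-2i\int_x^\gamma p_o)$. Let $\vartheta_\delta$ solve
$\vartheta_\delta'=-\Im(v_oe^{2i\vartheta_\delta})$,
$\vartheta_\delta(\gamma)=\delta$. The triples with the resonances
$\varrho^{\alpha_o}(p_o,q_o)$ are exactly $(p_\delta,q_\delta,\alpha_\delta)$,
$\delta\in[0,\pi)$, where $q_\delta=u_\delta'+u_\delta^2$ and
$$
-u_\delta+ip_\delta=v_oe^{2i\vartheta_\delta},\qquad
\alpha_\delta=\alpha_o+\vartheta_0(0)-\vartheta_\delta(0)\bmod\pi.
$$
Their scattering matrices are $e^{2i\delta}S_{\alpha_o}(\cdot,p_o,q_o)$. The
function $\delta\mapsto\vartheta_\delta(0)$ increases strictly, and
$\vartheta_\pi(0)=\vartheta_0(0)+\pi$.
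\end{enumerate}
\end{corollary}

The estimates of eigenvalues and resonances in \cite{KMM23} are a separate topic
and are not discussed here.

\subsection{A short review}

For $p=0$ and integrable $q$ the inverse resonance problem was solved by Korotyaev
\cite{K04}. Inverse scattering for \eqref{eq:main} was developed by Jaulent and
Jean \cite{JJ72}. Hryniv and Manko \cite{HM20} treated Miura potentials by passing
to a Dirac system. The substitution in Section \ref{trans}, together with the phase
equation \eqref{eq:phase}, is the one used in \cite{HM20,KMM23}. The difference is
that we build the boundary parameter into the phase, by setting $\theta(0)=\alpha$,
instead of normalizing the phase at infinity.

The proof of Theorem \ref{thm:main} in \cite{KMM23} quotes the solution of the
inverse resonance problem for Dirac operators by Korotyaev and Mokeev \cite{KM21}.
That solution rests on the inverse scattering theory for potentials without compact
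support \cite{HM16}, and thus on transformation operators, Wiener algebras and the
Marchenko equation. To reach a prescribed $\alpha$, the authors of \cite{KMM23}
also need the isoresonance sets of both equations. None of these results is used
below. The analytic core of the problem is Theorem \ref{thm:krein}. Up to a change
of variables it is the bijectivity statement in \cite[Theorem 1.1(ii)]{KM21}, and
we prove it in full.

The objects in our proof are classical. System \eqref{eq:krein} and equation
\eqref{eq:rec1} are due to Krein \cite{Kr55}. They are the continuous versions of
the Szeg\H o recursion and of the orthogonality relations for polynomials on the
circle, and $|\psi|^{-2}$ is a Bernstein--Szeg\H o weight. The operator in
\eqref{eq:rec2} is a triangular factor in the sense of Gohberg and Krein
\cite{GK70}. The problem of finding a kernel $H$ from a given entire function was
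studied by Krein and Langer \cite{KL85}, see also \cite{GKL07}. The correspondence
between $H$ and $a$ is established, in various classes, in
\cite[Theorem 5.3]{D06} and in \cite{AGKLS,MP14}. In Denisov's account \cite{D06}
one starts with continuous $H$, differentiates the resolvent kernel with respect to
the length of the interval, and reaches $L^2$ by approximation. Here these steps,
and the converse passage from $a$ to $H$, are replaced by Lemma \ref{lm:identity},
which needs no smoothness.

Besides Plancherel's theorem, the Riemann--Lebesgue lemma, Picard iteration and
Gronwall's inequality, the proof of Theorem \ref{thm:main} uses two textbook facts,
see \cite{L96}.
\begin{itemize}[label=$\bullet$]
\item (Paley--Wiener) The Hardy space $H^2(\C_+)$ consists of the functions
$\wh f$ with $f\in L^2(\R_+)$.
\item (Hadamard) Two entire functions of exponential type with the same zeros
differ by a factor $e^{c+dk}$, where $c,d\in\C$.
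\end{itemize}

Sections \ref{direct} and \ref{inverse} treat the direct and the inverse problem
for the Krein system. Section \ref{trans} reduces equation \eqref{eq:main} to this
system. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section
\ref{proof}.

\section{Krein system}\label{direct}

Let $\chi_x$ be the indicator of $(0,x)$, and let $(J_xf)(s)=\ol{f(x-s)}$. The map
$J_x$ is an antilinear isometry of $L^2$. Both $J_x$ and multiplication by $\chi_x$
are strongly continuous in $x$, and
\begin{equation}\label{eq:J}
\chi_xJ_x=J_x\chi_x,\qquad \wh{J_xf}(k)=e^{2ikx}\,\ol{\wh f(\ol k)}.
\end{equation}
The second formula holds a.e.\ on $\R$, and on all of $\C$ if $f$ has compact
support. Let $\cB$ be the Banach space of continuous maps
$[0,\gamma]\ni x\mapsto f_x\in L^2$ such that $f_x\in L^2(0,x)$.

For $a\in L^2(0,\gamma)$ consider in $\cB$ the equation
\begin{equation}\label{eq:h}
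h_x=\chi_xa+\int_0^xa(t)J_th_t\,dt,\qquad 0\le x\le\gamma.
\end{equation}
Here $a(t)$ is a scalar and the integral is a Bochner integral in $L^2$. The
integral operator is real-linear on $\cB$, and its $n$-th power has norm at most
$\|a\|_{L^1}^n/n!$. Hence \eqref{eq:h} has a unique solution. Put
$$
\Psi(x,k)=1+\wh{h_x}(k),\qquad \Phi(x,k)=e^{2ikx}\,\ol{\Psi(x,\ol k)}.
$$
By \eqref{eq:J}, the Fourier transform of \eqref{eq:h} is
$\Psi(x,k)=1+\int_0^xa(t)\Phi(t,k)\,dt$. Thus $(\Psi,\Phi)$ solves the Krein system
\begin{equation}\label{eq:krein}
\Psi'=a\Phi,\qquad \Phi'=2ik\Phi+\ol a\,\Psi,
\end{equation}
with $\Psi(0,k)=\Phi(0,k)=1$.

\begin{lemma}\label{lm:nozeros}
The function $\Psi(\gamma,\cdot)$ has no zeros in $\ol\C_+$.
\end{lemma}

\begin{proof}
By \eqref{eq:krein}, $(|\Psi|^2-|\Phi|^2)'=4\Im k\,|\Phi|^2$. Hence
$|\Psi|\ge|\Phi|$ if $\Im k\ge0$. A nonzero solution of a linear system does not
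vanish anywhere, so $\Psi\ne0$.
\end{proof}

\begin{lemma}\label{lm:reciprocal}
Let $h\in L^2(0,\gamma)$, and let $\psi=1+\wh h$ have no zeros in $\ol\C_+$. Then
$\psi$ and $1/\psi$ are bounded in $\ol\C_+$, and $1/\psi=1+\wh b$ for some
$b\in L^1(\R_+)\cap L^2(\R_+)$.
\end{lemma}

\begin{proof}
By the Riemann--Lebesgue lemma, $\psi(k)\to1$ as $|k|\to\infty$, $\Im k\ge-1$. So
$\psi$ and $1/\psi$ are bounded in a half-plane $\Im k>-\varepsilon$, where
$\varepsilon>0$. Then $1/\psi-1=-\wh h/\psi$ lies in the Hardy space $H^2$ of this
half-plane. By the Paley--Wiener theorem it equals $\wh b$, where
$e^{2\varepsilon s}b\in L^2(\R_+)$.
\end{proof}

\section{Inverse problem for Krein system}\label{inverse}

In this section we fix $h\in L^2(0,\gamma)$ such that $\psi=1+\wh h$ has no zeros
in $\ol\C_+$. On $\R$ the weight $w=|\psi|^{-2}$ lies between two positive
constants, and $w-1\in L^2$. We may therefore define a linear map $T$ and an affine
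map $A$ of $L^2$ by
$$
\wh{Tf}=w\wh f,\qquad 1+\wh{Af}=w\,(1+\wh f\,).
$$
Then $Af=Tf+H$, where $\wh H=w-1$. Since $w\psi=1/\ol\psi$, Lemma
\ref{lm:reciprocal} shows that $Ah=J_0b$, which vanishes on $\R_+$. Consequently
\begin{equation}\label{eq:A}
\chi_xAf=-\chi_xT(h-f),\qquad f\in L^2,\quad 0\le x\le\gamma.
\end{equation}

First we solve equations \eqref{eq:rec1} and \eqref{eq:rec2}.

\begin{lemma}\label{lm:linear}
\begin{enumerate}
\item For each $x\in[0,\gamma]$ exactly one $g_x\in L^2(0,x)$ satisfies
$\chi_xAg_x=0$. Moreover, $(g_x)\in\cB$ and $g_\gamma=h$.
\item Let $Ka=\int_0^\gamma a(t)J_tg_t\,dt$. For each $x\in[0,\gamma]$ the linear
operator $I+K$ maps $L^2(0,x)$ bijectively onto itself.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two conditions on $g_x$ are equivalent to $T_xg_x=-\chi_xH$, where
$T_x=\chi_xT\chi_x+1-\chi_x$. The operators $T_x$ are self-adjoint and strongly
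continuous in $x$, and $T_x\ge\min(1,\inf w)>0$. So their inverses exist and are
uniformly bounded. They are strongly continuous, because
$T_x^{-1}-T_t^{-1}=T_x^{-1}(T_t-T_x)T_t^{-1}$. Finally, $g_\gamma=h$ by
\eqref{eq:A}.

(ii) Since $J_tg_t\in L^2(0,t)$, the operator $K$ leaves every $L^2(0,t)$
invariant. Also $\|Ka\|\le M\|a\|_{L^1}$, where $M=\max_t\|g_t\|$. Cut $(0,x)$ into
finitely many intervals of length $\ell$, where $M\sqrt\ell<1$. In the
corresponding decomposition of $L^2(0,x)$ the operator $K$ is block triangular, and
its diagonal blocks have norm at most $M\sqrt\ell$. Hence $I+K$ is invertible.
\end{proof}

The next identity is the main point of the proof.

\begin{lemma}\label{lm:identity}
Let $a\in L^2(0,\gamma)$, $(f_t)\in\cB$ and $0\le x\le\gamma$. Then
\begin{equation}\label{eq:key}
\chi_xT\Big((1-\chi_x)a+\int_x^\gamma a(t)J_tf_t\,dt\Big)
=\chi_x\int_x^\gamma a(t)J_t(\chi_tAf_t)\,dt.
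\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:J} and Fubini's theorem, the Fourier transform of the function in the
large parentheses is
$$
\int_x^\gamma a(t)e^{2ikt}\,\ol{\big(1+\wh{f_t}(k)\big)}\,dt,\qquad k\in\R.
$$
Since $w$ is real, multiplication of this expression by $w(k)$ amounts to replacing
$f_t$ by $Af_t$. Thus
$$
T\Big((1-\chi_x)a+\int_x^\gamma a(t)J_tf_t\,dt\Big)
=(1-\chi_x)a+\int_x^\gamma a(t)J_tAf_t\,dt.
$$
Now multiply by $\chi_x$, and note that
$\chi_xJ_t=\chi_x\chi_tJ_t=\chi_xJ_t\chi_t$ for $t\ge x$.
\end{proof}

\begin{theorem}\label{thm:krein}
The map $a\mapsto\Psi(\gamma,\cdot)$ is a bijection of $\cX$ onto $\cJ$.
\end{theorem}

\begin{proof}
Let $h$ be as above, let $a\in L^2(0,\gamma)$, and let $(h_x)$ solve \eqref{eq:h}.
We claim that
\begin{equation}\label{eq:equiv}
h_\gamma=h\iff (I+K)a=h.
\end{equation}
Note that $K$ depends only on $h$.

Suppose that $h_\gamma=h$. Then \eqref{eq:h} gives
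$h-h_x=(1-\chi_x)a+\int_x^\gamma a(t)J_th_t\,dt$. By \eqref{eq:A} and
\eqref{eq:key}, the continuous function $r(x)=\|\chi_xAh_x\|$ satisfies
$$
r(x)\le\int_x^\gamma|a(t)|\,r(t)\,dt.
$$
Gronwall's inequality yields $r=0$. So $h_x=g_x$ for all $x$, by Lemma
\ref{lm:linear}(i), and \eqref{eq:h} at $x=\gamma$ becomes $h=(I+K)a$.

Conversely, suppose that $(I+K)a=h$, and put
$$
\tilde g_x=\chi_xa+\int_0^xa(t)J_tg_t\,dt\in L^2(0,x).
$$
Then $h-\tilde g_x=(1-\chi_x)a+\int_x^\gamma a(t)J_tg_t\,dt$. Since
$\chi_tAg_t=0$, formulas \eqref{eq:A} and \eqref{eq:key} give
$\chi_xA\tilde g_x=0$. So $\tilde g_x=g_x$, which means that $(g_x)$ solves
\eqref{eq:h}. Hence $h_\gamma=g_\gamma=h$, and \eqref{eq:equiv} is proved.

By Lemma \ref{lm:linear}(ii), the equation $(I+K)a=h$ has exactly one solution
$a\in L^2(0,\gamma)$, and $a\in L^2(0,x)$ if and only if $h\in L^2(0,x)$. In
particular, $a\in\cX$ if and only if $h\in\cX$. By Lemma \ref{lm:nozeros}, for
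every $a\in L^2(0,\gamma)$ the function $h_\gamma$ is an admissible choice of $h$.
The theorem follows.
\end{proof}

\section{Transformation to Krein system}\label{trans}

With a triple $(p,q,\alpha)\in\cQ\times[0,\pi)$ we associate the functions
\begin{equation}\label{eq:a}
\theta(x)=\alpha+\int_0^xp(t)\,dt,\qquad a=-(u+ip)e^{-2i\theta}.
\end{equation}
By a \emph{phase} of $a\in\cX$ we mean a real absolutely continuous solution of
\eqref{eq:phase} on $[0,\gamma]$ such that $\theta(0)\in[0,\pi)$.

\begin{lemma}\label{lm:phase}
\begin{enumerate}
\item Formulas \eqref{eq:a} define a bijection of $\cQ\times[0,\pi)$ onto the set
of pairs $(a,\theta)$, where $a\in\cX$ and $\theta$ is a phase of $a$.
\item Let $a\in\cX$, $x_o\in[0,\gamma]$ and $c\in\R$. Then exactly one phase of $a$
satisfies $\theta(x_o)=c\bmod\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $|a|=|u+ip|$ and $\theta'=p=-\Im(ae^{2i\theta})$. The inverse map is
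given by $u+ip=-ae^{2i\theta}$ and $\alpha=\theta(0)$.

(ii) The right side of \eqref{eq:phase} is bounded by the integrable function $|a|$
and is Lipschitz in $\theta$ with constant $2|a|$. By Picard iteration, each Cauchy
problem has a unique solution on $[0,\gamma]$. It remains to note that
$\theta\pm\pi$ are solutions whenever $\theta$ is.
\end{proof}

\begin{lemma}\label{lm:jost}
Let $a,\theta$ be given by \eqref{eq:a}, and let $\psi=\Psi(\gamma,\cdot)$
correspond to $a$. Then
\begin{equation}\label{eq:jost}
\psi_\alpha(k)=ke^{i\theta(\gamma)}\psi(k),\qquad
S_\alpha=e^{-2i\theta(\gamma)}\,\ol\psi/\psi.
\end{equation}
\end{lemma}

\begin{proof}
For $k=0$ equation \eqref{eq:quasi} gives $y_+^{[1]}=0$, so $\psi_\alpha(0)=0$. Let
$k\ne0$, $y=y_+$ and $z=y_+^{[1]}/k$. Then $y'=uy+kz$ and $z'=-uz+(2p-k)y$, that is,
$$
(z\mp iy)'=\pm i(p-k)(z\mp iy)-(u\pm ip)(z\pm iy).
$$
Hence the functions
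$$
\Psi_1=e^{ikx-i\theta}(z-iy),\qquad \Phi_1=e^{ikx+i\theta}(z+iy)
$$
solve \eqref{eq:krein}. The matrix of that system has trace $2ik$, so
$W=e^{-2ikx}(\Psi\Phi_1-\Phi\Psi_1)$ does not depend on $x$. At $x=0$ we find
$$
W=2i\big(z(0)\sin\alpha+y(0)\cos\alpha\big)=2i\psi_\alpha(k)/k.
$$
At $x=\gamma$ we have $z=iy=ie^{ik\gamma}$, whence $W=2ie^{i\theta(\gamma)}\psi(k)$.
\end{proof}

\begin{lemma}\label{lm:J}
Let $\psi\in\cJ$. Then:
\begin{enumerate}
\item $\psi$ has infinitely many zeros, and no other function in $\cJ$ has the same
zeros;
\item $e^{2i\beta}\,\ol\psi/\psi\in\cS_\beta$ for every $\beta\in[0,\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $P$ is a polynomial and $P(k)e^{dk}\to1$ as $k\to\pm\infty$, then
$P(k)e^{dk}\equiv1$. By Hadamard's theorem this applies to the ratio of two
functions from $\cJ$ with the same zeros. If $\psi$ had finitely many zeros, it
would also apply to $\psi$, but $\psi\not\equiv1$.

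(ii) The function $\ol{\psi(\ol k)}/\psi(k)$ is meromorphic, and unimodular on $\R$.
Its winding number is zero, because $\psi$ is continuous and nonzero on the closed
disc $\ol\C_+\cup\{\infty\}$. Let $\psi=1+\wh h$, and take $b$ from Lemma
\ref{lm:reciprocal}. On $\R$ we have $\ol\psi=1+\wh{J_0h}$. Therefore
$\ol\psi/\psi=1+\wh F$, where
\begin{equation}\label{eq:F}
F=J_0h+b+(J_0h)*b,\qquad J_0h=F+h+F*h.
\end{equation}
Thus $F\in L^1(\R)\cap L^2$. Since $b$ and $h$ are supported in $[0,\infty)$, these
formulas show, for every $x\ge0$, that $F$ vanishes on $(-\infty,-x)$ if and only
if $J_0h$ does. So $\min\supp F=-\gamma$.
\end{proof}

\section{Proof of the main results}\label{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:krein} and Lemma \ref{lm:J}(i), the map that sends $a$ to the
sequence $\zeta(a)$ of zeros of $\Psi(\gamma,\cdot)$ is a bijection of $\cX$ onto
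$\cR$. Identify the triples $(p,q,\alpha)$ with the pairs $(a,\theta)$ by Lemma
\ref{lm:phase}(i). Then \eqref{eq:jost} and Lemma \ref{lm:J}(ii) give
\begin{equation}\label{eq:dictionary}
\varrho^\alpha(p,q)=\zeta(a),\qquad \alpha=\theta(0),\qquad
S_\alpha\in\cS_\beta\iff\beta=-\theta(\gamma)\bmod\pi.
\end{equation}
Thus $\varrho^\alpha$ takes values in $\cR$, and prescribing $\zeta\in\cR$ is the
same as prescribing $a\in\cX$. By Lemma \ref{lm:phase}(ii), exactly one phase of
$a$ has $\theta(0)=\alpha$, which proves (i). By the same lemma, exactly one phase
has $\theta(\gamma)=-\beta\bmod\pi$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The formula for $\beta$ is contained in \eqref{eq:dictionary}. The function
$S_\alpha$ determines $\beta$, and by \eqref{eq:jost} its poles are the resonances,
with multiplicities. So the map is injective by Theorem \ref{thm:main}(ii).

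For surjectivity we use the Wiener--L\'evy theorem in the following form, see
\cite{Kr58}: if $F\in L^1(\R)$, and $1+\wh F$ has no real zeros and has winding
number zero, then $1+\wh F=\exp\wh G$ for some $G\in L^1(\R)$. Apply it to
$S=e^{2i\beta}(1+\wh F)\in\cS_\beta$. Since $|\wh G|\le2|\wh F|$ near infinity, we
have $G\in L^2$. Since $\Re\wh G=0$, we have $G=G_+-J_0G_+$, where $G_+$ is the
restriction of $G$ to $\R_+$. The function $\psi=\exp(-\wh{G_+})$ has no zeros in
$\ol\C_+$, and $\ol\psi/\psi=1+\wh F$. The exponential series gives $\psi=1+\wh h$
with $h\in L^1(\R_+)\cap L^2(\R_+)$. The identity $\ol\psi=(1+\wh F)\psi$ is the
second formula in \eqref{eq:F}, and it shows that $h\in L^2(0,\gamma)$. The first
formula then shows that $h\in\cX$. So $\psi\in\cJ$. Take the corresponding $a$ and
its phase with $\theta(\gamma)=-\beta\bmod\pi$. By \eqref{eq:jost}, the resulting
triple has the scattering matrix $S$.

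(ii) Let $\alpha=0$. If $p=0$, then $\theta=0$ and $a=-u$ is real. If $a$ is real,
then the phase with $\theta(0)=0$ is $\theta=0$, so $p=0$. Next, \eqref{eq:h} shows
that replacing $a$ by $\ol a$ replaces $h_x$ by $\ol{h_x}$. Hence $\zeta(\ol a)$ is
the reflection of $\zeta(a)$ in the imaginary axis. Since $a\mapsto\zeta(a)$ is
injective, $\zeta(a)$ is symmetric if and only if $a$ is real. Now apply Theorem
\ref{thm:main}(i).

(iii) Let $(a,\theta_o)$ correspond to $(p_o,q_o,\alpha_o)$, and put
$\kappa=\theta_o(\gamma)$. Then $a=e^{-2i\kappa}\,\ol{v_o}$. By
\eqref{eq:dictionary}, the triples in question correspond to the solutions of
\eqref{eq:phase} for this $a$, taken modulo $\pi$. The substitution
$\theta=\kappa-\vartheta$ gives $ae^{2i\theta}=\ol{v_oe^{2i\vartheta}}$. So these
solutions are $\kappa-\vartheta_\delta$, $\delta\in[0,\pi)$, and
$\theta_o=\kappa-\vartheta_0$. The formulas now follow from
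$u+ip=-ae^{2i\theta}$, $\alpha=\theta(0)\bmod\pi$ and \eqref{eq:jost}. Finally, by
uniqueness, the graphs of different solutions $\vartheta_\delta$ do not meet, and
$\vartheta_\pi=\vartheta_0+\pi$.
\end{proof}

\begin{thebibliography}{AGKLS09}

\bibitem[AGKLS09]{AGKLS}
D. Alpay, I. Gohberg, M. A. Kaashoek, L. Lerer, A. L. Sakhnovich,
Krein systems and canonical systems on a finite interval: accelerants with a jump
discontinuity at the origin and continuous potentials. arXiv:0912.4444.

\bibitem[D06]{D06}
S. A. Denisov, Continuous analogs of polynomials orthogonal on the unit circle and
Krein systems. Int. Math. Res. Surv. 2006, Art. ID 54517; arXiv:0908.4049.

\bibitem[GKL07]{GKL07}
I. Gohberg, M. A. Kaashoek, L. Lerer, The inverse problem for Krein orthogonal
matrix functions. Funct. Anal. Appl. 41 (2007), 115--125.

\bibitem[GK70]{GK70}
I. C. Gohberg, M. G. Krein, Theory and applications of Volterra operators in
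Hilbert space. Amer. Math. Soc., Providence, 1970.

\bibitem[HM16]{HM16}
R. O. Hryniv, S. S. Manko, Inverse scattering on the half-line for ZS-AKNS systems
with integrable potentials. Integral Equations Operator Theory 84 (2016), 323--355.

\bibitem[HM20]{HM20}
R. O. Hryniv, S. S. Manko, Inverse scattering on the half-line for energy-dependent
Schr\"odinger equations. Inverse Problems 36 (2020); arXiv:2006.12284.

\bibitem[JJ72]{JJ72}
M. Jaulent, C. Jean, The inverse $s$-wave scattering problem for a class of
potentials depending on energy. Comm. Math. Phys. 28 (1972), 177--220.

\bibitem[K04]{K04}
E. Korotyaev, Inverse resonance scattering on the half line. Asymptot. Anal. 37
(2004), 215--226.

\bibitem[KMM23]{KMM23}
E. Korotyaev, A. Mantile, D. Mokeev, Resonances and inverse problems for
energy-dependent potentials on the half-line. arXiv:2307.14438.

\bibitem[KM21]{KM21}
E. Korotyaev, D. Mokeev, Inverse resonance scattering for Dirac operators on the
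half-line. Anal. Math. Phys. 11 (2021); arXiv:2003.12502.

\bibitem[Kr55]{Kr55}
M. G. Krein, Continuous analogues of propositions on polynomials orthogonal on the
unit circle. Dokl. Akad. Nauk SSSR 105 (1955), 637--640.

\bibitem[Kr58]{Kr58}
M. G. Krein, Integral equations on the half-line with a kernel depending on the
difference of the arguments. Uspekhi Mat. Nauk 13 (1958), no. 5, 3--120.

\bibitem[KL85]{KL85}
M. G. Krein, H. Langer, On some continuation problems which are closely related to
the theory of operators in spaces $\Pi_\kappa$. IV. J. Operator Theory 13 (1985),
299--417.

\bibitem[L96]{L96}
B. Ya. Levin, Lectures on entire functions. Amer. Math. Soc., Providence, 1996.

\bibitem[MP14]{MP14}
Ya. V. Mykytyuk, D. V. Puyda, On the accelerants of non-self-adjoint Dirac
operators. arXiv:1410.3210.

\end{thebibliography}

\end{document}
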